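\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dbar}{\overline{\mathcal{D}}}

\begin{document}

\title{A short proof of geometric shadowing\\ in slow-fast Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Br\"annstr\"om, de Simone and Gelfreich considered slow-fast Hamiltonian
systems whose frozen dynamics has hyperbolic periodic orbits joined by
transversal heteroclinics. They proved that, where the gradients of the
actions of these orbits surround the origin, every continuous curve in the
slow phase space is shadowed by the slow component of a trajectory, with
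accuracy $O(\eps)$, for all time and up to a reparameterisation.

We give a short proof of this theorem. We carry a disc of initial conditions
along the curve, aiming each step at the current point of the curve, and one
quadratic inequality controls the error. The only results taken from
hyperbolic theory are the stable manifold theorem and the inclination lemma
for a fixed point.
\end{abstract}

\section{Introduction}

Let $H(x,y,u,v;\eps)$ be a smooth Hamiltonian, where $(x,y)\in\R^{2m}$,
$m\geq2$, and $z=(u,v)\in\R^{2d}$, $d\geq1$. With the symplectic form
$dy\wedge dx+\eps^{-1}dv\wedge du$ it generates the equations
\begin{equation}\label{eq:full}
\dot x=\frac{\partial H}{\partial y},\qquad
\dot y=-\frac{\partial H}{\partial x},\qquad
\dot z=\eps g,\qquad\text{where}\quad
g:=\Bigl(\frac{\partial H}{\partial v},-\frac{\partial H}{\partial u}\Bigr).
\end{equation}
For small $\eps>0$ the variables $(x,y)$ are fast and $z$ is slow. At
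$\eps=0$ the slow variable becomes a parameter, and \eqref{eq:full} is then
called the \emph{frozen system}.

Under suitable hypotheses, averaging describes the slow motion of most
trajectories (see \cite{LM}). Trajectories which linger near periodic orbits
of the frozen system can move quite differently. Gelfreich and Turaev
\cite{GT} obtained unbounded growth of energy by switching between such
orbits. Br\"annstr\"om and Gelfreich \cite{BG} showed that, for times of
order $\eps^{-1}$, the slow variable can follow any finite chain of
trajectories generated by the actions of the periodic orbits.
Br\"annstr\"om, de Simone and Gelfreich \cite{BSG} then proved that, under a
convexity condition on the actions, it can follow any continuous curve for
ever. Their result is Theorem~\ref{thm:main} below.

The proof in \cite{BSG} rests on the symbolic dynamics of \cite{GT,BG}, which
attaches a sequence of normally hyperbolic surfaces to every bi-infinite code.
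Each small displacement along the curve is split into $2d$ legs, and the code
is rewritten once for each leg. A Gronwall estimate compares each leg with
the motion for a constant code. Rewriting the code also changes the past of
the trajectory, and a second Gronwall estimate controls this change.

The proof given here needs no codes, invariant surfaces, splitting into legs
or Gronwall estimates. We work with a disc of initial conditions whose slow
projection has size $O(\eps)$. Given a unit vector $e$, a part of the disc
flows in bounded time onto another such disc, and all its points advance by
at least $\eps$ in the direction $e$. We do not try to prescribe the other
components of the displacement. We simply point $e$ from the centre of the
disc to the current point of the curve. If that point is at a distance of a
large multiple of $\eps$, then all points of the disc see it in nearly the
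same direction, and the step brings them closer to it. Thus the width of the
disc affects only the aim, and errors do not accumulate. Each step selects a
part of the previous disc, so the past never has to be corrected. The steps
themselves come from one application of the inclination lemma to the graph of
a heteroclinic transition map.

These devices have earlier sources. Invariant families of discs are the usual
tool in the theory of blenders, see \cite{BD,BCDW}. The closest use of them
that we know is by Capi\'nski and Gidea \cite{CG}, who pass discs through
correctly aligned windows with cone conditions and make a scalar action visit
any suitably separated sequence of levels with accuracy $O(\eps)$. The aiming
rule and the estimate of a squared distance are those of Blackwell's
approachability theorem \cite{Bl} and of extremal aiming in differential games
\cite{KS}. Writing transition maps in cross form is due to Shilnikov
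\cite{Sh}, and is also the starting point of \cite{GT,BG}. The idea that
graphs of long transitions converge to a product of stable and unstable
manifolds is familiar in Morse theory \cite{HL}. Formula \eqref{eq:action} and
its derivation are from \cite{BG}. Our contribution is to combine these ideas
into a short proof which starts directly from the hypotheses of the theorem.

Section~\ref{sec:setup} contains the assumptions and the theorem.
Section~\ref{sec:hyp} recalls the two classical results we use and fixes
coordinates. In Section~\ref{sec:proof} we formulate two lemmas and deduce the
theorem from them. The lemmas are proved in Section~\ref{sec:tech}.

\section{Set-up and Statement of the Result}\label{sec:setup}

Since $H$ is conserved, we work on one energy level, which we take to be
$H=0$. Let $D\subset\R^{2d}$ be open and bounded. The first two assumptions
concern the frozen system on this level.

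\begin{enumerate}
\item[{\textbf{[A1]}}] There are $n$ smooth families of hyperbolic periodic
orbits $L_c(z)$, $c\in\{c_1,\dots,c_n\}$, $z\in D$.
\item[{\textbf{[A2]}}] For all $z\in D$ and $c\neq c'$ there is a transversal
heteroclinic orbit
\[
\Gamma_{cc'}(z)\subset W^u(L_c(z))\cap W^s(L_{c'}(z)).
\]
\end{enumerate}

\begin{definition}
The \emph{action} of $L_c(z)$ is $J_c(z):=\oint_{L_c(z)}y\,dx$.
\end{definition}

\begin{enumerate}
\item[{\textbf{[A3]}}] There is a closed (hence compact) set $\Dbar\subset D$
such that, for each $z\in\Dbar$, the origin lies in the interior of the convex
hull of $\nabla J_{c_1}(z),\dots,\nabla J_{c_n}(z)$.
\end{enumerate}

\begin{remark}
These are the assumptions of \cite{BSG}. That paper leaves the energy level
implicit. The level is fixed in \cite[Section 2]{BG}, whose setting
\cite{BSG} adopts.
\end{remark}

We write $\pi$ for the projection $(x,y,z)\mapsto z$.

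\begin{theorem}[\cite{BSG}]\label{thm:main}
Under assumptions {\rm\textbf{[A1]}--\textbf{[A3]}} there are constants
$C,\eps_0>0$ with the following property. For every continuous curve
$\gamma:[0,\infty)\to\Dbar$ and every $0<\eps<\eps_0$ there are a trajectory
$\psi$ of \eqref{eq:full} and an increasing homeomorphism $\mathcal T$ of
$[0,\infty)$ such that $z(t):=\pi\psi(t)$ satisfies $z(0)=\gamma(0)$ and
\[
\|z(\mathcal T(t))-\gamma(t)\|\leq C\eps\qquad\text{for all }t\geq0.
\]
\end{theorem}

\section{Hyperbolicity and drift}\label{sec:hyp}

\subsection{Two classical results}

Let $F$ be a $C^1$ diffeomorphism defined on a neighbourhood of a hyperbolic
fixed point. Iterates are taken only where they are defined, and $W^s(F)$,
$W^u(F)$ denote the stable and unstable manifolds of the fixed point. We use
the following facts, see \cite[Chapter 2, Sections 6 and 7]{PdM}.

\medskip\noindent\textbf{Stable manifold theorem.}
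\emph{The local stable and unstable manifolds are $C^1$ discs tangent to the
stable and unstable subspaces. They depend continuously on $F$ in the $C^1$
topology.}

\medskip\noindent\textbf{Inclination lemma.}
\emph{Let $N$ be a $C^1$ disc which meets $W^s(F)$ transversally at an
interior point, and let $W\subset W^u(F)$ be a compact disc, both of dimension
$\dim W^u(F)$. Then for large $l$ the sets $F^l(N)$ contain discs which
converge to $W$ in the $C^1$ topology as $l\to\infty$.}

\medskip\noindent
The lemma is often stated with a local unstable manifold as $W$. Finitely
many further iterates give the form above.

\subsection{Drift along the periodic orbits}

We call $\int g\,dt$ the \emph{drift} of an orbit segment of the full or the
frozen system. Along the segment, $z$ changes by $\eps$ times the drift. Let
$V_c(z)$ be the drift over one period of $L_c(z)$. When $z$ is varied,
integration by parts, the equations of motion and the identity $H=0$ on
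$L_c(z)$ give in turn
\[
\delta J_c=\oint(\delta y\,dx-\delta x\,dy)
=\oint\Bigl(\frac{\partial H}{\partial y}\delta y
+\frac{\partial H}{\partial x}\delta x\Bigr)dt
=-\oint\frac{\partial H}{\partial z}\,\delta z\,dt .
\]
Therefore
\begin{equation}\label{eq:action}
V_c=\Bigl(-\frac{\partial J_c}{\partial v},\frac{\partial J_c}{\partial u}\Bigr).
\end{equation}
By [A3], the origin is an interior point of the convex hull of the vectors
$V_c(z)$ whenever $z\in\Dbar$. So $\max_c\langle V_c(z),e\rangle>0$ for every
unit vector $e$. By continuity and compactness there are $\eta>0$ and a
compact neighbourhood $Z\subset D$ of $\Dbar$ such that
\begin{equation}\label{eq:eta}
\max_c\,\langle V_c(z),e\rangle\geq2\eta
\qquad\text{for all }z\in Z,\ \|e\|=1.
\end{equation}

\subsection{Charts on Poincar\'e sections}

Fix $c$ and $z^*\in Z$, and take a hyperplane in the fast space which crosses
$L_c(z^*)$ transversally at a point $w^*$. The differential of $H$ in the
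fast variables is non-zero at $w^*$ and vanishes on the velocity vector, so it
does not vanish on the hyperplane. Consider the points near $(w^*,z^*)$ with
$H=0$ and with $(x,y)$ in the hyperplane. By the implicit function theorem,
for small $\eps$ they form a section with coordinates $(a,b,z)$, where
$a,b\in\R^{m-1}$, and the parameterisation is $C^1$ in $(a,b,z,\eps)$. We use
Euclidean norms for $a$, $b$ and $z$, and the maximum of these norms for
tuples. The closed unit ball of $\R^{m-1}$ is denoted by $\B$.

For $\eps=0$, one turn near $L_c(z)$ defines a Poincar\'e map $P_z$ in the
variables $(a,b)$. It is symplectic, so its fixed point has $m-1$ stable and
$m-1$ unstable directions. We may assume that $P_{z^*}$ fixes the origin,
with stable subspace $\{b=0\}$ and unstable subspace $\{a=0\}$. Restrict the
maps $P_z$ to a neighbourhood $\Sigma$ of the origin so small that, for $z$
near $z^*$,
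\begin{enumerate}
\item[(C1)] every turn which starts in $\Sigma$ has drift within $\eta$ of
$V_c(z)$.
\end{enumerate}
Now magnify the coordinates $(a,b)$ by a large constant factor. The stable
manifold theorem gives, first for $z=z^*$ and then for $z$ near $z^*$,
\begin{enumerate}
\item[(C2)] $W^s(P_z)$ contains a graph $b=h^s(a)$, $\|a\|\leq2$, and
$W^u(P_z)$ contains a graph $a=h^u(b)$, $\|b\|\leq2$, where $h^s$, $h^u$ and
their first derivatives have norm less than $1/4$.
\end{enumerate}
Choose a closed ball $U\subset D$ centred at $z^*$ such that all of this holds
for $z$ in a neighbourhood of $U$. We call the section, together with its
coordinates and the ball $U$, a \emph{chart} $Q$ with label $c$, and we write
$U=U_Q$.

Since $Z$ is compact, we can fix finitely many charts so that, for each $c$,
the interiors of the balls of the charts with label $c$ cover $Z$. Only these
charts are used below.

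\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{One step in a given direction}

The first lemma provides orbit segments which advance in a given direction.
They are described in cross form: we prescribe the stable coordinate at the
start and the unstable coordinate at the end.

\begin{lemma}\label{lem:step}
There are $M\geq1$ and $\rho>0$ with the following property. Let $Q$ be a
chart, $z_0\in U_Q\cap Z$, $\|e\|=1$ and $0<\eps<\rho$. Then there are a chart
$Q'$ and $C^1$ maps $\Phi$ and $\phi$, defined for $a,\bar b\in\B$ and
$\|z-z_0\|\leq\rho$, such that an orbit segment of \eqref{eq:full} leads from
$(a,b,z)$ in $Q$ to $(\bar a,\bar b,\bar z)$ in $Q'$, where
\begin{equation}\label{eq:cross}
(\bar a,b)=\Phi(a,\bar b,z)\in\B\times\B,\qquad
\bar z=z+\eps\phi(a,\bar b,z)\in U_{Q'}.
\end{equation}
The maps satisfy
\begin{equation}\label{eq:deriv}
\Bigl\|\frac{\partial\Phi}{\partial(a,\bar b)}\Bigr\|\leq\frac14,\qquad
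\Bigl\|\frac{\partial\Phi}{\partial z}\Bigr\|\leq M,\qquad
\Bigl\|\frac{\partial\phi}{\partial(a,\bar b,z)}\Bigr\|\leq M.
\end{equation}
Each segment, with its drift $\phi$ and duration $\tau$, satisfies
\begin{equation}\label{eq:drift}
\langle\phi,e\rangle\geq1,\qquad
\|\phi\|\leq\int_0^\tau\|g\|\,dt\leq M,\qquad \tau\geq1/M.
\end{equation}
\end{lemma}

\begin{definition}
An \emph{admissible disc} is a map $\Delta(b)=(\alpha(b),b,\zeta(b))$ from
$\B$ to the section of a chart $Q$, where $\alpha:\B\to\B$ is $1$-Lipschitz
and $\zeta:\B\to U_Q$ is $2M\eps$-Lipschitz.
\end{definition}

In particular, every admissible disc satisfies
\begin{equation}\label{eq:width}
\|\pi\Delta(b)-\pi\Delta(0)\|\leq2M\eps\qquad\text{for all }b\in\B.
\end{equation}
The second lemma says that a step takes a part of an admissible disc onto a
whole one.

\begin{lemma}\label{lem:disc}
Suppose that $0<2M\eps<\rho$ and $8M^2\eps\leq1$. Let $\Delta$ be an
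admissible disc with $\pi\Delta(0)\in Z$, and let $\|e\|=1$. Then there are an
admissible disc $\bar\Delta$ and a $\frac12$-Lipschitz map $\beta:\B\to\B$
such that, for each $\bar b\in\B$, an orbit segment of \eqref{eq:full}
satisfying \eqref{eq:drift} leads from $\Delta(\beta(\bar b))$ to
$\bar\Delta(\bar b)$.
\end{lemma}

\subsection{Combining the lemmas}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $R=9M^2$. Take $\eps_0$ so small that, for $0<\eps<\eps_0$,
Lemma~\ref{lem:disc} applies and $Z$ contains the closed
$R\eps$-neighbourhood of $\Dbar$. Since $\gamma$ is uniformly continuous on
compact intervals, there are times $0=t_0<t_1<\cdots$, tending to infinity,
with
\begin{equation}\label{eq:mesh}
\|\gamma(t)-\gamma(t_i)\|\leq\eps/2\qquad\text{for }t_i\leq t\leq t_{i+1}.
\end{equation}
We construct admissible discs $\Delta_0,\Delta_1,\dots$ such that
\begin{equation}\label{eq:ind}
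\|\gamma(t_i)-\pi\Delta_i(b)\|\leq R\eps\qquad\text{for all }b\in\B.
\end{equation}
We start with $\Delta_0(b)=(0,b,\gamma(0))$ in a chart whose ball contains
$\gamma(0)$.

\medskip\noindent\textbf{Inductive step.}
Suppose that $\Delta_i$ satisfies \eqref{eq:ind}, so that
$\pi\Delta_i(0)\in Z$. Write
\[
\gamma(t_i)-\pi\Delta_i(0)=\eps se,\qquad s\geq0,\quad\|e\|=1,
\]
and let Lemma~\ref{lem:disc}, applied with this $e$, give $\Delta_{i+1}$ and
$\beta_i$. Fix $\bar b\in\B$, let $\phi$ be the drift of the segment from
$\Delta_i(\beta_i(\bar b))$ to $\Delta_{i+1}(\bar b)$, and define $r$ by
\[
\gamma(t_i)-\pi\Delta_i(\beta_i(\bar b))=\eps r,\qquad\text{so that}\qquad
\gamma(t_i)-\pi\Delta_{i+1}(\bar b)=\eps(r-\phi).
\]
We have $\|r\|\leq R$ by \eqref{eq:ind} and $\|r-se\|\leq2M$ by
\eqref{eq:width}. Hence \eqref{eq:drift} gives
\[
\langle r,\phi\rangle\geq s-2M^2\geq\|r\|-2M-2M^2\geq\|r\|-4M^2 .
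\]
As $R\geq2$, the maximum of $\sigma^2-2\sigma$ on $[0,R]$ is attained at $R$.
Therefore
\[
\|r-\phi\|^2\leq\|r\|^2-2\|r\|+9M^2\leq R^2-R<\bigl(R-\tfrac12\bigr)^2 .
\]
Together with \eqref{eq:mesh}, this proves \eqref{eq:ind} for $i+1$.

\medskip\noindent\textbf{The trajectory.}
The maps $\beta_i:\B\to\B$ are $\frac12$-Lipschitz, so the limits
\[
b_i=\lim_{j\to\infty}\beta_i\circ\beta_{i+1}\circ\dots\circ\beta_j(0)
\]
exist and satisfy $b_i=\beta_i(b_{i+1})$. The segments from $\Delta_i(b_i)$ to
$\Delta_{i+1}(b_{i+1})$ thus join into one trajectory $\psi$, with
$\psi(\tau_i)=\Delta_i(b_i)$, $\tau_0=0$ and $\tau_{i+1}-\tau_i\geq1/M$. The
choice of $\Delta_0$ gives $z(0)=\gamma(0)$. Let $\mathcal T$ be the
increasing map which sends each $[t_i,t_{i+1}]$ affinely onto
$[\tau_i,\tau_{i+1}]$. For $t\in[t_i,t_{i+1}]$, the estimates
\eqref{eq:drift}, \eqref{eq:ind} and \eqref{eq:mesh} yield
\begin{align*}
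\|z(\mathcal T(t))-\gamma(t)\|
&\leq\|z(\mathcal T(t))-z(\tau_i)\|+\|z(\tau_i)-\gamma(t_i)\|
+\|\gamma(t_i)-\gamma(t)\|\\
&\leq\bigl(M+R+\tfrac12\bigr)\eps .\qedhere
\end{align*}
\end{proof}

\section{Technical Results}\label{sec:tech}

\subsection{Proof of Lemma \ref{lem:step}}

We first treat a single triple $(Q,z_0,e)$ and allow the constants to depend
on it. Let $c$ be the label of $Q$. Using \eqref{eq:eta}, choose $c'$ with
$\langle V_{c'}(z_0),e\rangle\geq2\eta$, and choose a chart $Q'$ with label
$c'$ whose ball has $z_0$ in its interior. Fix an integer $k$ with
$k\eta>\|V_c(z_0)\|+\eta$.

\medskip\noindent\textbf{The frozen system.}
Let $\eps=0$ and $z=z_0$, and let $P$ and $P'$ be the Poincar\'e maps of $Q$
and $Q'$. The orbit $\Gamma_{cc'}(z_0)$ passes through a point $q\in W^u(P)$
and later through a point $q'\in W^s(P')$. If $c=c'$ we use $L_c(z_0)$ in its
place; the invariant manifolds of $L_c(z_0)$ are transversal along it by
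hyperbolicity. Let $S$ be the transition map along this orbit from a small
neighbourhood of $q$ to a neighbourhood of $q'$. The drift of these passages
is bounded. We apply the inclination lemma to
\[
F=P^{-1}\times(P')^k\qquad\text{and}\qquad N=\{(p,Sp):p\text{ near }q\}.
\]
The map $F$ has a hyperbolic fixed point, with
\[
W^s(F)=W^u(P)\times W^s(P'),\qquad W^u(F)=W^s(P)\times W^u(P').
\]
These two manifolds and $N$ all have dimension $2m-2$, half that of the
product. A vector tangent to both $N$ and $W^s(F)$ at $(q,q')$ has the form
$(\xi,dS\,\xi)$, with $\xi$ tangent to $W^u(P)$ and $dS\,\xi$ tangent to
$W^s(P')$. Since the connecting orbit is transversal, $\xi=0$. So $N$ meets
$W^s(F)$ transversally.

Take $h^s$ from (C2) for $Q$ and $h^u$ from (C2) for $Q'$. In the coordinates
$(a,b;\bar a,\bar b)$ on the product, $W^u(F)$ contains the disc
\[
W:\quad(\bar a,b)=\bigl(h^u(\bar b),h^s(a)\bigr),\qquad
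\|a\|^2+\|\bar b\|^2\leq4 .
\]
The domain of this graph contains $\B\times\B$ in its interior. By the
inclination lemma and (C2), for all large $l$ the set $F^l(N)$ therefore
contains a $C^1$ graph $(\bar a,b)=\Phi_0(a,\bar b)$ over $\B\times\B$, where
$\Phi_0$ and its derivative have norm less than $1/4$.

On the other hand, $F^l(N)$ consists of the pairs $(P^{-l}p,(P')^{kl}Sp)$, so
it is the graph of $(P')^{kl}\circ S\circ P^l$. Each of its points represents
an orbit segment made of $l$ turns near $L_c(z_0)$, one passage $S$, and $kl$
turns near $L_{c'}(z_0)$. By (C1), the drift $\phi$ of this segment satisfies
\[
\langle\phi,e\rangle\geq l\,\bigl(k\eta-\|V_c(z_0)\|-\eta\bigr)-\mathrm{const},
\]
with a constant independent of $l$. We fix $l$ so large that $\Phi_0$ exists
and $\langle\phi,e\rangle>2$.

\medskip\noindent\textbf{The full system.}
The segments given by $\Phi_0$ form a compact family, and they end
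transversally to the section of $Q'$. Their end points, durations and drifts
therefore extend to $C^1$ functions of the initial point $(a,b,z)$ and of
$\eps$ in a neighbourhood of this family. At $(z,\eps)=(z_0,0)$ the second
component of $\Phi_0(a,\cdot)$ is a right inverse of the map $b\mapsto\bar b$,
so the square matrix $\partial\bar b/\partial b$ is invertible. By the
implicit function theorem and the compactness of $\B\times\B$, we can solve
for $b$ as a $C^1$ function of $(a,\bar b,z,\eps)$ on a set
\[
a,\bar b\in\B,\qquad\|z-z_0\|\leq2\rho,\qquad0\leq\eps\leq\rho .
\]
This defines $\Phi$, which extends $\Phi_0$, and the drift $\phi$. If $\rho$
is small, then by continuity $\|\Phi\|<1/4$,
$\|\partial\Phi/\partial(a,\bar b)\|<1/4$, $\langle\phi,e\rangle>2$ and
$\bar z\in U_{Q'}$ on this set. The set is compact, so the remaining
inequalities in \eqref{eq:deriv} and \eqref{eq:drift} hold for some $M\geq1$.

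\medskip\noindent\textbf{Uniformity.}
The same segments and constants serve every triple $(Q,z_0',e')$ with
$\|z_0'-z_0\|<\rho$ and $\|e'-e\|<1/M$. There are finitely many charts, and
each set $(U_Q\cap Z)\times\{\|e\|=1\}$ is compact. So finitely many such
neighbourhoods cover all triples, and we take the smallest $\rho$ and the
largest $M$ among them.\qed

\subsection{Proof of Lemma \ref{lem:disc}}

Let $\Delta(b)=(\alpha(b),b,\zeta(b))$ and apply Lemma~\ref{lem:step} with
$z_0=\zeta(0)$. By \eqref{eq:width} we may substitute $a=\alpha(b)$ and
$z=\zeta(b)$ in \eqref{eq:cross}. Then $\Phi$ and $\phi$ become functions of
$(b,\bar b)\in\B\times\B$. By \eqref{eq:deriv}, the first has Lipschitz
constant at most $\frac14+2M^2\eps\leq\frac12$. The second has Lipschitz
constant at most $M$, because $2M\eps\leq1$.

By the contraction principle, for each $\bar b\in\B$ the equation for $b$ in
\eqref{eq:cross} has a unique solution $b=\beta(\bar b)\in\B$. The other
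equations then give $\bar a\in\B$ and $\bar z\in U_{Q'}$, and we set
$\bar\Delta(\bar b)=(\bar a,\bar b,\bar z)$. For two values of $\bar b$, the
differences of the corresponding quantities satisfy
\[
\max\{\|\delta\bar a\|,\|\delta b\|\}
\leq\tfrac12\max\{\|\delta b\|,\|\delta\bar b\|\}.
\]
Hence $\|\delta b\|$ and $\|\delta\bar a\|$ are at most
$\frac12\|\delta\bar b\|$, and
\[
\|\delta\bar z\|\leq2M\eps\|\delta b\|+M\eps\|\delta\bar b\|
\leq2M\eps\|\delta\bar b\| .
\]
Thus $\beta$ is $\frac12$-Lipschitz and $\bar\Delta$ is admissible.\qed

\end{document}
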